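\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\BC}{\mathcal{BC}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\pc}{pc}

\title[Alcoves, moves and partitions]{Alcoves, moves and partitions: a short bijective count of the regions of Catalan arrangements}
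\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deshpande and Menon counted the regions and bounded regions of the Catalan arrangements of types $B$, $C$, $D$ and $BC$ by bijections with non-nesting partitions.
We give a short bijective proof that covers all these types and all their extended versions at once.
A single local lemma matches the regions, and also the bounded regions, with pairs consisting of a signed permutation and a weak composition.
We then recover a description by non-nesting partitions and, without generating functions, the interpretation of the coefficients of the characteristic polynomial.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\A$ be a \emph{hyperplane arrangement}, that is, a finite set of affine hyperplanes in $\R^n$.
Removing these hyperplanes breaks $\R^n$ into open convex sets, the \emph{regions} of $\A$.
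We write $r(\A)$ for their number and $b(\A)$ for the number of bounded ones.
It is convenient to replace the characteristic polynomial $\chi_\A(t)$ by $P_\A(t)=(-1)^n\chi_\A(-t)$.
The theorems of Whitney and Zaslavsky \cite[Theorems 2.4 and 2.5]{sta} then read
\begin{equation}\label{whitney}
P_\A(t)=\sum_{\mathcal S\subseteq\A,\ \bigcap\mathcal S\neq\emptyset}(-1)^{|\mathcal S|+n-\dim\bigcap\mathcal S}\;t^{\dim\bigcap\mathcal S},
\qquad r(\A)=P_\A(1).
\end{equation}
We use them only in Section \ref{stat}.

Fix $m,n\geq1$.
The arrangements we study have the hyperplanes
\[
x_i\pm x_j=0,\pm1,\dots,\pm m\quad(1\le i<j\le n),\qquad x_i=\tau\quad(i\in[n],\ \tau\in T).
\]
For integers $p,q\geq0$, we denote by $\A_n(m,p,q)$ the one with
\[
T=\{0,\pm1,\dots,\pm p\}\cup\{\pm\tfrac12,\pm\tfrac32,\dots,\pm(q-\tfrac12)\}.
\]
For $n\geq2$, the choice $T=\emptyset$ gives the $m$-Catalan arrangement $\D_n^{(m)}$ of type $D$, for which we set $p=q=0$.
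In every case, put
\[
N=n+m(n-1)+p+q.
\]
The other $m$-Catalan arrangements and the pointed arrangement $\Po_n$ of \cite{dm} have the following parameters.
\[
\begin{array}{c|cccc}
&\B_n^{(m)}&\C_n^{(m)}&\BC_n^{(m)}&\Po_n\ (m=1)\\ \hline
(p,q)&(m,0)&(\lfloor m/2\rfloor,\lceil m/2\rceil)&(m,\lceil m/2\rceil)&(2,1)\\
N&(m+1)n&(m+1)n&(m+1)n+\lceil m/2\rceil&2n+2
\end{array}
\]

The region counts for these families are known from their characteristic polynomials (see \cite{ath_non,ath_lin}).
The main result of Deshpande and Menon \cite{dm} is a bijective treatment, for $m=1$ and, in type $C$, for all $m$.
They match regions with non-nesting partitions, count regions and bounded regions, and show that the statistic `number of positive compartments' has distribution $P_\A(t)$.
We prove these statements for all $m$ in Theorems \ref{main}, \ref{partitions} and \ref{statthm}.

Their method, which comes from Bernardi \cite{ber}, is to enlarge $\A$ to an arrangement whose regions are known, and then to identify regions separated only by added hyperplanes.
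They use two finite enlargements, $\C_n^{(1)}$ and $\Po_n$.
The equivalence classes and their boundedness are worked out type by type and counted using lattice paths.
For $m>1$ they appeal to a known enumeration of non-nesting partitions.
Other bijections in type $C$ use forests \cite{mn} or Shi tableaux and abacus diagrams \cite{kt}.

Our observation is that the work shrinks if one enlarges much further, to the whole affine arrangement of type $C$, whatever the type of $\A$.
Its regions, the alcoves, are indexed by unrestricted integer sequences.
The lowest alcove in a region of $\A$ is recognized by $n+1$ inequalities on the sequence, and so is the highest alcove in a bounded region.
Both counts then reduce to counting weak compositions.

The use of extremal alcoves is not new.
Minimal alcoves go back to Shi \cite{shi87} and maximal ones to Sommers \cite{som}.
Athanasiadis \cite{ath_ref} and Athanasiadis and Tzanaki \cite{at} use them to match dominant regions with lattice points of a simplex, for all reduced crystallographic root systems and all $m$.
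Their proofs go through chains of ideals in the root poset, extending \cite{shi97}, and through Shi's characterization of alcove coordinates.
We need neither.
Instead we walk around a face of codimension two, as Przytycki and Yau \cite{py}, following Osajda and Przytycki, do for minimal elements of Shi regions.
We combine this with the diamond argument of Newman \cite{new}, in the form studied by Eriksson \cite{eri}.
What we add is that one elementary check, in one set of coordinates, serves for all $m,p,q$, for type $D$, and for both extremes.

Section \ref{moves} contains this check and its consequence.
In Section \ref{count} we read off the bijections and then translate them into non-nesting partitions.
Section \ref{stat}, which is independent of the previous two, deals with the statistic.

\section{Sketches and moves}\label{moves}

Let $\A$ be $\A_n(m,p,q)$ or $\D_n^{(m)}$.
It is contained in the infinite arrangement $\HH$ of all hyperplanes $x_i\pm x_j=k$ and $2x_i=k$ with $k\in\Z$.
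The regions of $\HH$ are called \emph{alcoves}, and the hyperplanes in $\HH\setminus\A$ are called \emph{missing}.
We write $x_{-i}=-x_i$.

\begin{definition}
A \emph{sketch} is a pair $(w,a)$, where $w=w_1\cdots w_n$ is a signed permutation of $[n]$ and $a\in\Z^n$.
It represents the open simplex
\begin{equation}\label{alcove}
0<f_1<\dots<f_n<\tfrac12,\qquad\text{where }f_i=x_{w_i}-a_i.
\end{equation}
\end{definition}

A point avoids $\HH$ exactly when, for each $i$, one of $\pm x_i$ has its fractional part in $(0,\frac12)$, and these $n$ fractional parts are distinct.
Sorting them shows that the simplices \eqref{alcove} partition the complement of $\HH$.
So we may identify sketches with alcoves.
The walls of \eqref{alcove} are the zero sets of
\[
g_0=f_1,\qquad g_i=f_{i+1}-f_i\quad(0<i<n),\qquad g_n=\tfrac12-f_n.
\]

Fix the base point $o=(1,2,\dots,n)/(2n+2)$.
The origin lies in the closure of the alcove of $o$, so the constant term $g_i(0)$ is either zero or has the sign of $g_i(o)$.

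\begin{definition}
A \emph{move} takes an alcove to its neighbor across a missing wall $g_i=0$.
Its \emph{direction} is \emph{downward} if $g_i(o)<0$ and \emph{upward} if $g_i(o)>0$.
\end{definition}

The \emph{height} of an alcove is the number of hyperplanes of $\HH$ separating it from $o$.
A downward move lowers it by one and an upward move raises it by one.
Moves stay inside a region of $\A$.
Conversely, two alcoves in the same region are connected by moves, as one sees by following a generic segment between them.

\begin{lemma}\label{diamond}
Suppose two different moves of the same direction take an alcove $X$ to $X'$ and $X''$.
Then some alcove can be reached from both $X'$ and $X''$ by moves of that direction.
\end{lemma}

\begin{proof}
If $n=1$, the only possible $X$ is $(0,\frac12)$, and its wall $x_1=0$ is not missing.
So $n\geq2$.
Let $g=0$ and $g'=0$ be the walls crossed, where $g,g'\in\{g_0,\dots,g_n\}$.
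Choose a point $z$ at which the two corresponding inequalities in \eqref{alcove} become equalities and the others remain strict.

If the two equalities are not consecutive, no other hyperplane of $\HH$ contains $z$.
If they are consecutive, we may assume $g'\notin\{g_0,g_n\}$, and the other hyperplanes containing $z$ are
\[
\begin{array}{ll}
g+g'=0&\text{if }f_{i-1}=f_i=f_{i+1}\text{ at }z,\\[2pt]
g+g'=0\ \text{ and }\ 2g+g'=0\quad&\text{if }0=f_1=f_2\text{ or }f_{n-1}=f_n=\tfrac12\text{ at }z.
\end{array}
\]
We claim that these are missing too.
As the moves have the same direction, $g(0)$ and $g'(0)$ do not have opposite signs, so their absolute values add.
Hence each listed equation in two variables has a constant term of absolute value at least $|g'(0)|>m$.
The only equation in one variable is $g+g'=0$ in the second line.
There $|g(0)|\notin T$, and adding the positive integer $|g'(0)|$ gives another number outside $T$.
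This proves the claim.

The hyperplanes through $z$ divide a neighborhood of $z$ into sectors.
Walk from the sector of $X$ to the opposite one, starting through either $X'$ or $X''$.
Each walk crosses every one of these hyperplanes once, from its positive side to its negative side.
They are all missing and their defining functions have the same sign at $o$, so each step is a move of the given direction.
\end{proof}

\begin{proposition}\label{unique}
Each region of $\A$ contains exactly one alcove with no downward move, and all its alcoves lead to this one by downward moves.
A bounded region contains exactly one alcove with no upward move, and an unbounded region contains none.
\end{proposition}

\begin{proof}
Fix a direction, and suppose that an alcove $Z$ in the region $R$ has no move of that direction.
Let $U$ be the set of alcoves that lead to $Z$ by such moves.
We show that if $X\in U$ and $X\to X''$ is such a move, then $X''\in U$.
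We use induction on the absolute difference of the heights of $X$ and $Z$.
Since $X\neq Z$, there is a move $X\to X'$ with $X'\in U$, and we may assume $X'\neq X''$.
By Lemma \ref{diamond}, $X'$ and $X''$ both lead to some alcove $Y$.
Applying the induction hypothesis at each step from $X'$ to $Y$ gives $Y\in U$, and so $X''\in U$.

By definition $U$ is also closed under moves of the opposite direction.
It therefore contains every alcove of $R$.
In particular, $Z$ is unique.
If the direction is upward, it also follows that the heights in $R$, and hence the coordinates, are bounded.
For existence, take an alcove of least height in $R$ or, when $R$ is bounded, one of greatest height.
\end{proof}

\section{Counting regions of Catalan deformations}\label{count}

\subsection{Regions and bounded regions}

To a sketch $(w,a)$ we assign the region of $\A$ containing its alcove.
Explicitly, this is the region containing the point
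\begin{equation}\label{point}
x_{w_i}=a_i+\frac{i}{2n+2}\qquad(i\in[n]).
\end{equation}

\begin{theorem}\label{main}
For $\A=\A_n(m,p,q)$, this assignment is a bijection from the sketches satisfying
\begin{equation}\label{low}
a_1\leq p,\qquad a_{i+1}\leq a_i+m\quad(0<i<n),\qquad a_n\geq-q
\end{equation}
to the regions, and from the sketches satisfying
\begin{equation}\label{high}
a_1\geq-p,\qquad a_{i+1}\geq a_i-m\quad(0<i<n),\qquad a_n\leq q-1
\end{equation}
to the bounded regions.
Hence
\[
r(\A)=2^nn!\binom Nn,\qquad b(\A)=2^nn!\binom{N-1}n.
\]
The same bijections hold for $\A=\D_n^{(m)}$ if the first inequality is made strict in \eqref{low} when $w_1<0$, and in \eqref{high} when $w_1>0$.
Hence, in this case,
\[
r(\A)=2^{n-1}n!\left[\binom Nn+\binom{N-1}n\right],\qquad
b(\A)=2^{n-1}n!\left[\binom{N-1}n+\binom{N-2}n\right].
\]
\end{theorem}

\begin{proof}
The constant terms of the walls are
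\[
g_0(0)=-a_1,\qquad g_i(0)=a_i-a_{i+1},\qquad g_n(0)=a_n+\tfrac12.
\]
These walls are missing from $\A_n(m,p,q)$ exactly when the absolute values of these numbers exceed $p$, $m$ and $q$ respectively.
So \eqref{low} says that there is no downward move, and \eqref{high} that there is no upward move.
In type $D$ the wall $g_0=0$ is also missing when $a_1=0$.
Then $g_0=x_{w_1}$, so the move is downward if $w_1<0$ and upward if $w_1>0$.
The bijections now follow from Proposition \ref{unique}.

A solution of \eqref{low} is specified by the slacks in its $n+1$ inequalities.
These are arbitrary non-negative integers with sum $N-n$, so there are $\binom Nn$ solutions.
For \eqref{high} the sum is $N-n-1$.
Making an inequality strict lowers the sum by one.
\end{proof}

For $m=1$, the type $D$ formulas simplify to $2^{n-1}(3n-2)\frac{(2n-2)!}{(n-1)!}$ and $2^{n-1}(3n-4)\frac{(2n-3)!}{(n-2)!}$, as in \cite{dm}.
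The counts for the other types come from the table in Section \ref{intro}.

\begin{example}
For $\C_2^{(1)}$ we have $p=0$ and $q=1$, and the solutions of \eqref{low} are
\[
(0,1),\quad(0,0),\quad(0,-1),\quad(-1,0),\quad(-1,-1),\quad(-2,-1).
\]
Adding $(\frac16,\frac13)$ to each and applying the eight signed permutations gives one point in each of the $48$ regions.
\end{example}

\subsection{Non-nesting partitions}

The counting is complete, and we now translate the bijection into partitions.
Set
\[
(k,\widehat\A)=
\begin{cases}
(0,\ \C_n^{(m)})&\text{if $\A$ is $\C_n^{(m)}$ or $\D_n^{(m)}$},\\
(m+1,\ \BC_n^{(m)})&\text{if $\A$ is $\BC_n^{(m)}$ or $\B_n^{(m)}$},\\
(4,\ \Po_n)&\text{if $\A$ is $\Po_n$}.
\end{cases}
\]
We draw a partition of a row of dots by joining successive dots of each block with an arc.
It is \emph{non-nesting} if no arc lies strictly under another.

\begin{definition}\label{diagram}
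A \emph{diagram} is a non-nesting partition with $2n$ blocks of size $m+1$, labeled $\pm1,\dots,\pm n$, and one more block of size $k$ if $k>0$, such that reversing the row exchanges the blocks $i$ and $-i$.
It is \emph{reduced} if the following pattern does not occur for any label $i$ and any $\tau\in\{0,\frac12,1,\dots,\frac m2\}\setminus T$, where $i<0$ if $\tau=0$:
the last $m+1-2\tau$ dots of block $-i$ are the respective immediate predecessors of the first $m+1-2\tau$ dots of block $i$.
\end{definition}

Only in types $B$ and $D$ can a diagram fail to be reduced.
For $\B_n^{(1)}$, being reduced means that the left half of the row ends with the left end of an arc.

To a point $x$ avoiding $\widehat\A$ we associate the blocks $x_i+\{-\frac m2,-\frac m2+1,\dots,\frac m2\}$ on the real line, for $i\in\pm[n]$, and the block of $k$ dots with unit spacing centered at $0$.
Two dots collide exactly on the hyperplanes of $\widehat\A$, and all arcs have length $1$.
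So we obtain a diagram, which records precisely the region of $\widehat\A$ containing $x$.
This construction is the one used in \cite{ath_non,dm}.

\begin{theorem}\label{partitions}
Sending a region of $\A$ to the diagram of the point \eqref{point} in its lowest alcove is a bijection from regions to reduced diagrams.
\end{theorem}

\begin{proof}
We first show that every diagram comes from a point.
Give the dots $d$ positions $z(d)$, from left to right.
The right end of an arc is placed at distance $1$ from its left end.
Any other dot is placed just after its predecessor, before all positions reserved for the right ends of open arcs.
Arcs close in the order in which they open, so the positions increase.
Now replace $z(d)$ by $(z(d)-z(\bar d))/2$, where $\bar d$ is the mirror image of $d$.
This keeps the order and the arc lengths, and makes the picture symmetric about $0$.
The midpoints of the labeled blocks give the required point.
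Thus diagrams correspond bijectively to regions of $\widehat\A$.

The hyperplanes of $\widehat\A\setminus\A$ are $x_i=\tau$ with $i,\tau$ as in Definition \ref{diagram}, and $o$ lies on the side $x_i<\tau$.
Crossing such a hyperplane exchanges exactly the pairs of dots named in the pattern.
So a region of $\widehat\A$ that can be left by a downward move shows the pattern.
Conversely, if the pattern occurs, exchanging those pairs gives another diagram, because two left ends of arcs are exchanged exactly when their right ends are.
The two regions are then separated only by $x_i=\tau$.
Hence a diagram is reduced exactly when no downward move leaves its region.

Let $Z$ be the lowest alcove in a region $R$ of $\A$.
By Proposition \ref{unique}, every alcove of $R$ leads down to $Z$.
So each region of $\widehat\A$ inside $R$ that does not contain $Z$ can be left by a downward move.
The one containing $Z$ cannot, since returning to $Z$ would require crossing the same hyperplane upward.
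\end{proof}

\begin{remark}
For $\C_n^{(m)}$ and $\Po_n$ these are the partitions of \cite{dm}.
In types $B$, $BC$ and $D$ we use different representatives.
We therefore define the statistic of the next section on the regions themselves.
\end{remark}

\section{Statistics on regions via recession cones}\label{stat}

A region $R$ of $\A_n(m,p,q)$ lies in a chamber $0<y_1<\dots<y_n$, where $y_j=x_{u_j}$ for a signed permutation $u$.
Put $y_0=0$.

\begin{definition}
Cut the word $u$ before $u_j$ whenever $y_j-y_{j-1}$ is unbounded on $R$.
The letters preceding all cuts form the \emph{bounded part}, and the other segments are the \emph{pieces}.
A piece \emph{ends a compartment} if its least absolute value is smaller than all absolute values in later pieces.
That compartment is \emph{positive} if the last letter of the piece is positive.
Let $\pc(R)$ be the number of positive compartments.
\end{definition}

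This is the statistic of \cite{dm}: in a type $C$ diagram, the pieces are the interlinked components lying wholly in the right half.
A region of $\D_n^{(m)}$ fixes the order of the $|x_i|$, so it meets at most one hyperplane $x_i=0$.
If it meets one, we compute $\pc$ on its half with $x_i>0$, and otherwise on the region itself.
Either way we are using a region of $\E=\A_n(m,0,0)$.

\begin{example}
If $u$ has bounded part $(3)$ and pieces $(-1,4)$, $(5)$, $(-2)$, then the first and last pieces end compartments and $\pc(R)=1$.
\end{example}

Let $K(R)=\{v\mid R+v\subseteq R\}$ be the recession cone of $R$.
The next lemma is a reciprocity law in the spirit of Wang \cite{wang}, using the cube of Blass and Sagan \cite{bs}.
Outside type $D$ it amounts to Zhang's expansion of $\chi_\A$ by levels of regions \cite{zhang}.

\begin{lemma}\label{cube}
For an integer $s\geq0$, let $t=2s+1$ and $Q=\{-s,\dots,s\}^n$.
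Then $P_\A(t)=\sum_R|K(R)\cap Q|$, where $R$ runs over the regions of $\A$.
\end{lemma}

\begin{proof}
Let $\A_v$ consist of the hyperplanes of $\A$ invariant under translation by $v$.
We have $v\in K(R)$ exactly when $R$ lies on the side to which $v$ points of every other hyperplane.
Each region of $\A_v$ contains exactly one such $R$, reached by moving far along $v$.
So the sum equals $\sum_{v\in Q}r(\A_v)$.
Expand each term by \eqref{whitney}.
A set $\mathcal S$ appears once for each $v\in Q$ parallel to $\bigcap\mathcal S$.
This condition consists of equations $v_i=\pm v_j$ and $v_i=0$, so it has $t^{\dim\bigcap\mathcal S}$ solutions in $Q$.
The total is therefore $P_\A(t)$.
\end{proof}

\begin{theorem}\label{statthm}
Let $\A$ be $\A_n(m,p,q)$ or $\D_n^{(m)}$.
Then $P_\A(t)=\sum_Rt^{\pc(R)}$.
\end{theorem}

\begin{proof}
First let $\A=\A_n(m,p,q)$.
It suffices to consider $t=2s+1$.
Let $R$ be a region with $\ell$ pieces.
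The cone $K(R)$ is defined inside the closed chamber by weak sign conditions on the forms $y_j$ and $y_j\pm y_i$ $(i<j)$.
These forms are non-negative on the chamber, so $K(R)$ is a face of it.
A linear form is bounded on a polyhedron exactly when it vanishes on the recession cone.
Hence $K(R)$ consists of the vectors whose $y$-coordinates vanish on the bounded part and take constant values $0\leq e_1\leq\dots\leq e_\ell$ on the pieces.
In particular, $|K(R)\cap Q|=\binom{s+\ell}{\ell}$, and there is a cut before $u_j$ exactly when raising $y_j,\dots,y_n$ together never leaves $R$.

We can reorder the pieces as follows.
Take a point of $R$ and add a large constant to the $y$-coordinates of each piece, choosing the constants far apart and in the desired order.
The forms within the bounded part and the differences within a piece keep their values, and all the other forms become large in absolute value.
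So the new region depends only on $R$ and the order, and the operation is reversible.
Raising a final segment of the new word keeps the large forms large, and its effect on the other forms does not depend on the order of the pieces.
So the bounded part and the set of pieces are unchanged.
By the symmetry of $\A$, we can also negate all letters of a piece.
These operations divide the regions with $\ell$ pieces into classes of size $2^\ell\ell!$.

Build a member of a class by inserting the pieces in increasing order of their least absolute values.
The $i$th piece has $i$ possible places and two possible signs.
Exactly one of these $2i$ choices makes it end a positive compartment, namely the last place with positive last letter.
The sum of $t^{\pc}$ over the class is therefore
\[
\prod_{i=1}^{\ell}(t+2i-1)=2^\ell\ell!\binom{s+\ell}{\ell}.
\]
This is also the contribution of the class to the sum in Lemma \ref{cube}, which proves the result for $\A_n(m,p,q)$.

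Now let $\A=\D_n^{(m)}$.
Add the hyperplanes $x_i=0$ one at a time to obtain $\E$.
Each restriction is a copy of $\B_{n-1}^{(m)}$, so deletion--restriction \cite[Lemma 2.2]{sta} gives
\[
P_\E=P_\A+nP_{\B_{n-1}^{(m)}}.
\]
The regions of $\E$ not used in computing $\pc$ for $\A$ are the halves with $x_i<0$ of the regions $R$ that meet $x_i=0$.
For each $i$, they correspond to the slices $R\cap\{x_i=0\}$, that is, to the regions of $\B_{n-1}^{(m)}$.
By the first part, it remains to see that a half and its slice have the same $\pc$.

Since $R$ is convex and symmetric in $x_i=0$, the slice is the projection of the half and lies in its closure.
So their cuts before $u_3,\dots,u_n$ agree, and each has a cut before $u_2$ exactly when $y_2$ is unbounded.
A cut before $u_1=-i$ forces $y_2$ to be unbounded.
Thus the pieces are the same, except that the half may have the extra first piece $(-i)$, which does not affect $\pc$.
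\end{proof}

\section{Concluding remarks}

The key property of $\A$ in Section \ref{moves} is that two missing walls of the same direction force every hyperplane through their intersection to be missing.
It plays the role that transitivity plays in \cite{ber}.
It fails for the Catalan threshold arrangement $x_i+x_j=0,\pm1$: the walls $x_1=0$ and $x_2-x_1=0$ are missing, but $x_1+x_2=0$ is not.
The threshold deformations, which form a separate part of \cite{dm}, are therefore not covered here.
It would be interesting to know whether some other rule for selecting alcoves gives a bijective count of their regions.

\end{document}
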